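# Electrical resistance and the blocking of bistable fronts by a perforated wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar bistable front that meets a perforated wall either crosses it or is blocked. We relate the outcome to a linear quantity, the electrical resistance of the wall. For periodic walls of given thickness and period, and of otherwise arbitrary geometry, the critical front speed lies between two constant multiples of the fraction of conductance that the wall removes. For thin walls of small period we find the exact critical resistance. Without periodicity, one window of nearly full conductance is enough for propagation. Finally, a wall of thickness $M$ can block the front while meeting only a fraction $e^{-\beta M}$ of the lines parallel to the direction of motion. This exponential order is optimal, and our upper and lower bounds on $\beta$ agree in the balanced limit.

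## 1. Introduction

We study the problem

$$u_t=\Delta u+f(u)\ \text{ in }\Omega=\mathbb R^N\setminus K,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega, \tag{1.1}$$

where $N\ge2$, $x=(x_1,y)$ and $\nu$ is the outer normal to $\Omega$. A *wall of thickness $M$* is a closed set $K\subset\{0\le x_1\le M\}$ with uniformly smooth boundary and connected complement. We write $L=M+2$.

The function $f\in C^2([0,1])$ is bistable. It vanishes at $0,\alpha,1$, is negative on $(0,\alpha)$ and positive on $(\alpha,1)$, and

$$f'(0)<0,\quad f'(\alpha)>0,\quad f'(1)<0,\quad F(1)>0,\qquad\text{where } F(s)=\int_0^sf.$$

By [FM] there are a unique speed $c>0$ and a unique decreasing profile $\phi$ with

$$\phi''+c\phi'+f(\phi)=0,\qquad \phi(-\infty)=1,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=0 .$$

Berestycki, Hamel and Matano [BHM] proved that exactly one entire solution $\bar u$ of (1.1) with values in $(0,1)$ satisfies $\bar u-\phi(x_1-ct)\to0$ uniformly as $t\to-\infty$. It increases in time to a stationary solution $\bar v$. Using a Liouville theorem from [LWWW], they showed that, as $x_1\to+\infty$,

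$$\text{either }\ \bar v\to1\ \ \text{(propagation)}\qquad\text{or}\qquad \bar v\to0\ \ \text{(blocking)}.$$

The main question left by this dichotomy is which walls block. The paper [BHM] gives sufficient conditions on each side, proved by different methods. Narrow holes lead to blocking, while large holes, debris of small capacity and thin parallel blades let the front pass.

Blocking by a narrow or suddenly widening passage had been studied in [M, P, CG, BBC, HZ], and compact obstacles in [BHM1]. Recent work treats obstacles in the plane [CCGS] and walls for ignition nonlinearities [I]. To our knowledge, no earlier condition is both necessary and sufficient, even up to constants, for walls of unrestricted shape.

We give such a condition. Regard $\Omega$ as a conductor and $K$ as an insulator, and let $\rho(K)\in[0,1)$ be the fraction of conductance lost by inserting the wall. For periodic walls we prove

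$$c<\frac{\rho(K)}{CL}\ \Longrightarrow\ \text{blocking},\qquad\qquad c>e^{CL}\rho(K)\ \Longrightarrow\ \text{propagation}.$$

The constant $C$ does not depend on the shape, topology or smoothness of the wall. The wall may contain sieves, mazes and reservoirs at any scale. The second implication really needs an exponential factor, because a very small obstacle can start a cascade that stops the whole front.

Our main tool is an identity, (5.2) below, for the local position $x_1-\phi^{-1}(\bar v)$ of a blocked front. The identity contains a free weight, which we adapt to the solution. Resistance then controls its only boundary term.

Several ingredients are classical:

- The function $p$ of Section 2 appears in [HR, AHR].
- The unknown $\phi^{-1}(u)$ is used in [BSS], and multipliers depending on $u$ in [BD].
- The energy bound (6.2) is the Modica–Mortola inequality [Mo].
- The barrier argument of Section 7 follows ideas of [M, KS].
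- The transmission law behind Theorem 2 is that of the Neumann sieve [Mu, DV].

Sections 2 and 3 state the results, and Section 4 collects preliminary facts. Section 5 contains the proofs for propagation and Section 6 the proof for blocking. Section 7 treats thin walls and the cascade.

## 2. Main results 1: a criterion for periodic walls

### 2.1 The resistance of a wall

Let $K$ be periodic in $y$ with respect to a lattice $\Gamma\subset\mathbb R^{N-1}$, and put $\mathbb T=\mathbb R^{N-1}/\Gamma$. *In the periodic setting, all functions are periodic. Integrals and measures are taken over one period and divided by the volume of $\mathbb T$.*

For $d>0$, the resistance $R_d(K)$ is defined by

$$\frac1{R_d(K)}=\min\Big\{\int_{\Omega\cap\{-d<x_1<M+d\}}|\nabla g|^2\ :\ g(-d,\cdot)=0,\ \ g(M+d,\cdot)=1\Big\}. \tag{2.1}$$

Without a wall it equals $M+2d$. The *conductance loss* is

$$\rho(K)=1-\frac{L}{R_1(K)}\in[0,1).$$

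The *opacity* of $K$ is the fraction of lines parallel to the $x_1$-axis that meet $K$. Keeping only the other lines in (2.1) shows that $\rho(K)$ is at most the opacity. It can be much smaller, as it is for a fine sieve.

### 2.2 The criterion

Define $p$ on $[0,1]$ by $p(\phi)=-\phi'$ and $p(0)=p(1)=0$. Then

$$f=p\,(c-p'). \tag{2.2}$$

Both ends of the front are hyperbolic saddles, so $p\in C^2([0,1])$, with $\lambda:=p'(0)>c$ and $\lambda_1:=-p'(1)>0$. Fix $\Lambda\ge1$ such that

$$|p'|,\,|p''|\le\Lambda,\qquad p(s)\ge s(1-s)/\Lambda .$$

The number $\Lambda$ describes only the shape of the front. In particular it can stay fixed while $c\to0$.

**Theorem 1 (Resistance criterion).** *There is $C=C(N,\Gamma,\Lambda)$ such that, for every $\Gamma$-periodic wall $K$ of thickness $M$:*

*(i) if $c>e^{CL}\rho(K)$, propagation occurs;*

*(ii) if $c<\rho(K)/(CL)$, blocking occurs.*

For $f(u)=u(1-u)(u-\alpha)$ one has $p(u)=u(1-u)/\sqrt2$ and $c=\sqrt2\,(\frac12-\alpha)$, so $\Lambda=2$ works for all $\alpha$. By comparison (see (F2) in Section 4), blocking persists when $\alpha$ increases. This gives the following statement.

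**Corollary 2.1.** *For the cubic nonlinearity, every $\Gamma$-periodic wall has a threshold $\alpha^*(K)\in[0,\frac12]$. Propagation occurs for $0<\alpha<\alpha^*(K)$ and blocking for $\alpha^*(K)<\alpha<\frac12$. Moreover, with $C=C(N,\Gamma)$,*

$$\frac{\rho(K)}{CL}\ \le\ \frac12-\alpha^*(K)\ \le\ e^{CL}\rho(K).$$

**Remark 2.2.** Since $\rho<1$, part (ii) applies only when $cL$ is small. It therefore complements the narrow-hole theorems of [BHM] and does not replace them. A restriction of this kind is expected, since a very narrow passage need not block if it opens gradually [BBC].

### 2.3 Thin walls

For thin walls the criterion becomes exact, for every $f$. Put

$$R^*=\min\Big\{\frac{a^+-a^-}{m}\ :\ 0<a^-<a^+<1,\ \ m>0,\ \ \frac{m^2}2=-F(a^-)=F(1)-F(a^+)\Big\}. \tag{2.3}$$

The constraints force $a^+>\alpha$ and $a^+-a^-\ge F(1)/\max f$. Hence the minimum is attained and positive.

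**Theorem 2 (Critical resistance).** *Fix $f$, $\Gamma$ and $\gamma>0$. There is $\varepsilon_0>0$ with the following property. If $K$ is an $\varepsilon\Gamma$-periodic wall of thickness $M$ and $\varepsilon,M\le\varepsilon_0$, then*

$$R_{\sqrt\varepsilon}(K)\le R^*-\gamma\ \Longrightarrow\ \text{propagation},\qquad R_{\sqrt\varepsilon}(K)\ge R^*+\gamma\ \Longrightarrow\ \text{blocking}.$$

No assumption is made on the holes, or on the ratio between thickness and period.

## 3. Main results 2: nearly transparent walls

### 3.1 Walls without periodicity

For any wall and any window $Z=(-1,M+1)\times B_\ell(y_0)$, set

$$\rho(K;Z)=1-\frac1{|Z|}\inf\Big\{\int_{\Omega\cap Z}|e_1+\nabla\varphi|^2\ :\ \varphi\in H^1(\Omega),\ \varphi=0\text{ outside }Z\Big\}.$$

Here the integral is the ordinary one. Again $\rho(K;Z)$ is at most the fraction of lines through the window that meet $K$.

**Theorem 3 (One good window).** *There is $C=C(f,N)$ such that propagation occurs whenever $\rho(K;Z)\le e^{-CL}$ for one window of radius $\ell=CL$.*

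This contains the parallel-blade theorem [BHM, Theorem 8]. Neither its periodicity assumption nor its bound on $\int_{\partial K}|\nu_1|$ is needed.

Theorem 3 also applies to a family of walls that, in the window, accumulates only on a compact set of zero $(N-1)$-dimensional Hausdorff measure. Such a set has a projection of measure zero. For a straight opening of radius $CL$, this weakens the zero-capacity assumption of [BHM, Theorem 7].

### 3.2 Nearly transparent walls that block

One might expect a sufficiently transparent wall never to block, whatever its thickness. This is false. Let $\rho_{\min}(M)$ be the infimum of $\rho(K)$ over the blocking $\mathbb Z^{N-1}$-periodic walls of thickness $M$, and put

$$\beta_-=\max_{0\le a\le\alpha}\frac{-f(a)}{\sqrt{2(F(1)-F(a))}}>0,\qquad\beta_+=\max_{[0,1]}p' .$$

**Theorem 4 (Exponential law).** *For every $\beta\in(0,\beta_-)$ and all large $M$, there is a blocking $\mathbb Z^{N-1}$-periodic wall of thickness $M$ whose opacity is at most $e^{-\beta M}$. Moreover,*

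$$\beta_-\le\liminf_{M\to\infty}\frac{-\log\rho_{\min}(M)}{M}\le\limsup_{M\to\infty}\frac{-\log\rho_{\min}(M)}{M}\le\beta_+ .$$

By (2.2), the quotient defining $\beta_-$ equals

$$\frac{p(a)\,(p'(a)-c)}{\big(p(a)^2+2c\int_a^1p\big)^{1/2}} .$$

Hence $\beta_-\to\beta_+$ as $c\to0$ with the profile fixed. For the cubic nonlinearity the common limit is $1/\sqrt2$. We do not determine the exact exponent for fixed $c>0$.

## 4. Preliminaries

Besides the dichotomy, we use three facts from [BHM]. They come from Theorems 2 and 3 there and from the proofs of Theorems 3 and 6.

**(F1)** For blocking walls of a given thickness, $\bar v\to0$ as $x_1\to+\infty$, uniformly in $y$ and $K$.

**(F2)** As $x_1\to-\infty$, $\bar v\to1$ uniformly in $y$ and over all walls. If $0\le u\le1$ solves (1.1) for $t>0$ and $u(0,\cdot)\to1$ uniformly as $x_1\to-\infty$, then $\liminf_{t\to\infty}u\ge\bar v$.

**(F3)** There are $\ell_*,\delta_*>0$, depending only on $f$ and $N$, such that propagation occurs if $\bar v\ge1-\delta_*$ on a closed ball of radius $\ell_*$ contained in $\{x_1>M\}$.

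If $K$ is periodic, so is $\bar v$, because $\bar u$ is unique. In the periodic setting we write

$$r=L\rho(K),\quad S=\Omega\cap\{-1<x_1<M+1\},\quad Q=(-1,0)\times\mathbb T,\quad B(\varphi)=\int_{\partial\Omega}\varphi\,\nu_1 .$$

Let $h$ minimize $\int_S|\nabla h|^2$ with $h=x_1$ on the two faces of $S$. Then $\int_S|\nabla h|^2=L-r$. Unless stated otherwise, $C$ and $\kappa$ denote positive constants depending only on $N,\Gamma,\Lambda$.

**Lemma 4.1.** *We have $|K|\le r$. For $\varphi\in H^1(S)$ and Lipschitz $g=g(x_1)$,*

$$|B(\varphi)|\le2\sqrt r\,\|\varphi\|_{H^1(S)},\qquad |B(g)|\le r\,\|g'\|_{L^\infty(0,M)}. \tag{4.1}$$

*If $\Theta\in H^1(S)$ and $0\le\Theta\le1$, then*

$$\int_S\Theta^2\le CL^2\Big(\int_Q\Theta^2+\int_S|\nabla\Theta|^2+r\Big). \tag{4.2}$$

*Proof.* The field $\nabla h$ is orthogonal to the gradients of functions vanishing on the faces, and $h-x_1$ is such a function. Hence

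$$\|e_1-\nabla h\|_{L^2(S)}^2=|S|-(L-r)=r-|K| .$$

In particular $|K|\le r$. Let $\chi(x_1)$ be piecewise linear, equal to $1$ on $[0,M]$ and to $0$ on the faces. Then

$$B(\varphi)=\int_S\partial_1(\chi\varphi)=\int_S(e_1-\nabla h)\cdot\nabla(\chi\varphi),\qquad B(g)=-\int_Kg',$$

which gives (4.1).

Now let $k(x_1)$ be piecewise linear with $k(-1)=k(M+1)=0$ and $k(0)=M+1$. Then

$$\int_{S\setminus Q}\Theta^2=(M+1)\int_Q\Theta^2+2\int_Sk\,\Theta\,\partial_1\Theta-B(k\Theta^2).$$

Since $|B(k\Theta^2)|\le CL\sqrt r\,\|\Theta\|_{H^1(S)}$, Young's inequality yields (4.2). ∎

## 5. Proofs for propagation

Theorem 1(i) and the upper bound in Theorem 4 follow at once from the next proposition.

**Proposition 5.1.** *Suppose that a $\Gamma$-periodic wall blocks. Then $c\le e^{CL}r$. Moreover, for every $A>\beta_+$ there is $C_A=C(N,\Gamma,\Lambda,A-\beta_+)$ such that $c^2\le C_Ae^{AM}r$.*

In Subsections 5.1–5.3 we assume $A\le\Lambda+1$, which is no loss, and constants may depend on $A-\beta_+$. For the first assertion we take $A=\Lambda+1$. We may also assume $rL\le1/16$, since otherwise both assertions follow from $c\le\Lambda$.

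### 5.1 An identity for the position of the front

Write $v=\bar v$, so that $0<v<1$ on $\overline\Omega$. Define

$$z=\phi^{-1}(v),\qquad\theta=x_1-z .$$

Thus $\theta(x)$ is the position of the planar front that takes the value $v(x)$ at $x$. Since $\nabla v=-p(v)\nabla z$, equation (2.2) gives

$$\Delta\theta=p'(v)\big(2\partial_1\theta-|\nabla\theta|^2\big)-c\ \text{ in }\Omega,\qquad\partial_\nu\theta=\nu_1\ \text{ on }\partial\Omega. \tag{5.1}$$

We record three properties of $\theta$.

- It has no interior local minimum, because $\Delta\theta=-c<0$ at critical points.
- At distance at least $1/2$ from $\{0\le x_1\le M\}$, Harnack's inequality and gradient estimates give $|\nabla v|\le C\min(v,1-v)$. Hence $|\nabla\theta|\le C$ there.
- It tends to $+\infty$ as $|x_1|\to\infty$. Indeed $f'(0)=-\lambda(\lambda-c)$ and $f'(1)=-\lambda_1(\lambda_1+c)$. Comparison with exponentials gives $z/x_1\to\sqrt{1-c/\lambda}$ as $x_1\to+\infty$, and $z/x_1\to\sqrt{1+c/\lambda_1}$ as $x_1\to-\infty$.

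Let $H>0$ be nonincreasing and satisfy $H'=-aH$ with $a$ bounded. Put $\omega=p(v)^2H(\theta)$. Then

$$\nabla\omega=\omega\big[-2p'(v)\,e_1+(2p'(v)-a(\theta))\nabla\theta\big].$$

When this is combined with (5.1), the terms linear in $\nabla\theta$ cancel:

$$\operatorname{div}(\omega\nabla\theta)=-\omega\big[c+(a(\theta)-p'(v))|\nabla\theta|^2\big].$$

As $\omega$ decays exponentially at both ends, integration gives

$$\int_\Omega\omega\,\big[c+(a(\theta)-p'(v))|\nabla\theta|^2\big]=-B(\omega). \tag{5.2}$$

### 5.2 Choice of the weight

We want $a(\theta)>p'(v)$ everywhere, with $\omega$ bounded in the wall and not too small overall. The blocked front may lie far from the wall, so the weight has to depend on $v$.

Choose $z_0=z_0(\Lambda)>0$ such that

$$p'(\phi(s))\le-\lambda_1/2\ \ (s\le-z_0),\qquad|p'(\phi(s))-\lambda|\le\lambda/4\ \ (s\ge z_0).$$

Put $\bar z(t)=\max_yz(t,y)$ for $t\notin[0,M]$. Let $b_-$ be the smallest $t\le-1$ with $\bar z(t)\ge z_0$, and let $b_-=-1$ if there is none. Let $b_+$ be the smallest $t\ge M+1$ with $\bar z(t)\ge-z_0$. Set

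$$s_-=b_--z_0,\qquad s_0=M+1+z_0,\qquad s_+=b_++z_0 .$$

We claim that

$$\theta<s_-\ \Longrightarrow\ z>z_0,\qquad\qquad s_0<\theta<s_+\ \Longrightarrow\ z<-z_0 . \tag{5.3}$$

On the plane $x_1=b_-$ we have $\theta\ge s_-$. By the minimum principle the same holds for $x_1\le b_-$. So $\theta<s_-$ forces $x_1>b_-$, and then $z>z_0$.

For the second implication we may assume $b_+>M+1$. Then $\theta\ge s_+$ on the plane $x_1=b_+$, and hence for $x_1\ge b_+$. For $M+1\le x_1<b_+$ we have $z<-z_0$ by definition. For $x_1\le M+1$ this inequality follows from $\theta>s_0$. The claim is proved.

Now define $H$ by $H(s_-)=1$ and

$$a(s)=\tfrac32\lambda\ \ \text{ for }s<s_-,\qquad a(s)=0\ \ \text{ for }s_0<s<s_+,\qquad a(s)=A\ \ \text{ otherwise}.$$

By (5.3), $a(\theta)-p'(v)\ge\kappa$ everywhere. Put

$$D=\int_\Omega\omega|\nabla\theta|^2,\qquad Y=D+\int_\Omega\omega .$$

Then (5.2) gives

$$c\int_\Omega\omega+\kappa D\le|B(\omega)| . \tag{5.4}$$

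Write $\omega=G(x_1,\theta)$, where $G(t,s)=\phi'(t-s)^2H(s)$. We have $\phi'(s)^2\le Ce^{-3\lambda s/2}$ for $s\ge z_0$, and $H\le1$ on $[s_-,\infty)$. Therefore

$$G(t,s)\le C\quad\text{for }t\ge-1,\qquad |G_t|+|G_s|+|G_{ts}|\le CG . \tag{5.5}$$

**Lemma 5.2.** *We have $Y\ge\kappa e^{-AM}$.*

*Proof.* Away from the wall, $|\nabla\log\omega|\le C$. So it is enough to find one point with $x_1\notin(-1,M+1)$ at which $\omega\ge\kappa e^{-AM}$.

If $b_-<-1$, the plane $x_1=b_-$ contains a point where $z=z_0$ and $\theta=s_-$. There $\omega=\phi'(z_0)^2$.

Assume now $b_-=-1$. Then $H\ge e^{-A(L+2z_0)}$ on $(-\infty,s_+]$. If $b_+>M+1$, we use a point of the plane $x_1=b_+$ where $z=-z_0$. If the plane $x_1=M+1$ contains a point where $-z_0\le z\le z_0+1$, we use that point. In both cases $\theta\le s_+$ at the chosen point.

In the remaining case, $z>z_0+1$ on the whole plane $x_1=M+1$, by connectedness, while $z\le z_0$ on the plane $x_1=-1$. Put

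$$\Xi=\min\{1,(z-z_0)_+\},\qquad U=S\cap\{z_0<z<z_0+1\}.$$

Then $\int_S\partial_1\Xi=1+B(\Xi)$. By (4.1),

$$1\le\int_U|\nabla z|+2\sqrt r\,\big(\sqrt L+\|\nabla z\|_{L^2(U)}\big).$$

Since $rL\le1/16$, this implies $\int_U(1+|\nabla\theta|^2)\ge\kappa$. On $U$ we have $\omega\ge\kappa e^{-AM}$, and the lemma follows. ∎

### 5.3 Proof of Proposition 5.1

By (5.5), $\|\omega\|_{H^1(S)}^2\le CY$. Hence (5.4) and (4.1) give $cY\le C\sqrt{rY}$. Together with Lemma 5.2, this proves $c^2\le C_Ae^{AM}r$.

To obtain a bound linear in $r$, we subtract a function of $x_1$ before applying (4.1). Let $\bar\theta$ be a median of $\theta$ on $Q$, and set

$$g(x_1)=G(x_1,\bar\theta),\qquad\Theta=\min\Big\{1,\ \Big|\int_{\bar\theta}^{\theta}G(0,s)\,ds\Big|\Big\}.$$

By (5.5), $G(t,s)\le e^{CL}G(t',s)$ for all $t,t'\in[-1,M+1]$. Using (5.5) again, we obtain in $S$

$$|\nabla\Theta|\le e^{CL}\omega|\nabla\theta|,\qquad|\omega-g|+|\nabla(\omega-g)|\le e^{CL}\Theta+C\omega|\nabla\theta| .$$

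The truncation to $[-1,1]$ of $\int_{\bar\theta}^\theta G(0,s)\,ds$ has median zero on $Q$. Poincaré's inequality on $Q$ therefore gives $\int_Q\Theta^2\le C\int_Q|\nabla\Theta|^2$. With (4.2) we conclude that

$$\|\omega-g\|^2_{H^1(S)}\le e^{CL}(D+r).$$

Both estimates in (4.1) now apply:

$$|B(\omega)|\le|B(\omega-g)|+|B(g)|\le e^{CL}\sqrt{r(D+r)}+Cr .$$

We insert this in (5.4) and absorb the term in $D$. This gives $cY\le e^{CL}r$, and Lemma 5.2 completes the proof. ∎

### 5.4 Walls without periodicity: proof of Theorem 3

In this subsection constants depend only on $f$ and $N$, and integrals are not normalized. Put $r_Z=|Z|\,\rho(K;Z)$.

Optimizing over multiples of $\varphi$ in the definition of $\rho(K;Z)$ gives $|\int_\Omega\partial_1\varphi|\le\sqrt{r_Z}\,\|\nabla\varphi\|_2$ whenever $\varphi$ vanishes outside $Z$. As in Lemma 4.1, it follows that

$$|B(\varphi)|\le2\sqrt{r_Z}\,\|\varphi\|_{H^1}\qquad\text{if }\varphi=0\text{ for }|y-y_0|\ge\ell. \tag{5.6}$$

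Since $f'<0$ near $0$ and $1$, we can fix $\delta\in(0,\delta_*/3)$ such that $f(s)-f(s-\delta)\le\frac c2p(s)$ on $[\delta,1]$. Then

$$\underline u=\phi(x_1-ct/2)-\delta$$

satisfies $\underline u_t\le\Delta\underline u+f(\underline u)$ wherever it is positive. Put $w=(\underline u-\bar v)_+$. By (F2), $w$ vanishes for $x_1\le-C$, and it vanishes identically at some time $t_0\ge-C$.

Choose $t_1\le CL$ such that $\underline u(t_1,\cdot)\ge1-2\delta$ on the ball $\mathcal B$ with center $(M+\ell_*+2,y_0)$ and radius $\ell_*+1$. Let $\zeta=(e^{-|y-y_0|}-e^{-\ell})_+$. Testing the inequality for $\underline u-\bar v$ with $\zeta^2w$ gives

$$\frac12\frac d{dt}\int\zeta^2w^2+\int|\nabla(\zeta w)|^2\le\int\big(C\zeta^2+|\nabla\zeta|^2\big)w^2+B(\zeta^2w\,\partial_1\underline u).$$

By (5.6), the last term is at most $C\sqrt{r_Z}\,\|\zeta w\|_{H^1}$. Also $|\nabla\zeta|\le\zeta+e^{-\ell}$ in the window, and for $t\le t_1$ the function $w$ is supported in $|x_1|\le CL$. Gronwall's lemma yields

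$$\int\zeta^2w(t_1)^2\le e^{C_1L}\big(r_Z+\ell^{N-1}e^{-2\ell}\big),$$

with $C_1$ independent of $\ell$.

If the constant in Theorem 3 is large enough, the right side is as small as we wish, uniformly in $M$. The interior gradient bound for $\bar v$ then gives $\bar v\ge1-3\delta$ on the ball of radius $\ell_*$ concentric with $\mathcal B$. Propagation follows from (F3). ∎

## 6. Proof for blocking

We prove Theorem 1(ii). Put $P(s)=\int_0^sp$ and $\sigma=P(1)=\int_{\mathbb R}\phi'^2$. For $0\le u\le1$ with $u-\phi(x_1)\in H^1(\Omega)$, let

$$E(u)=\frac12\int_\Omega\big(|\nabla u|^2+p(u)^2\big).$$

Without a wall, a planar front has energy $\sigma$. We show that the wall creates an energy well of depth at least $\kappa r/L$, and that a front must climb out of this well in order to leave.

### 6.1 Energy of a front that has left the wall

It is essential that the error in the next lemma is proportional to $r$.

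**Lemma 6.1.** *There are $\ell_0\ge2$ and $\delta_0\in(0,\frac12)$, depending only on $N,\Gamma,\Lambda$, with the following property. If $b\ge M+\ell_0$ and $u(b,\cdot)\ge1-\delta_0$, then*

$$E(u)\ge\sigma-Cr\int_{\mathbb T}(1-u(b,y))^2\,dy . \tag{6.1}$$

*Proof.* To the right of the plane $x_1=b$,

$$\frac12\int_{x_1>b}\big(|\nabla u|^2+p(u)^2\big)\ge\int_{x_1>b}|\partial_1P(u)|\ge\int_{\mathbb T}P(u(b,y))\,dy . \tag{6.2}$$

On $\Omega^b=\Omega\cap\{x_1<b\}$ we replace $u$ by $T(u)$, where

$$T(s)=\max\{s,\ 1-\delta_0,\ 1-s/(2\Lambda^2)\}.$$

For small $\delta_0$, the map $T$ is $1$-Lipschitz, equals the identity on $[1-\delta_0,1]$, and satisfies $p\circ T\le p$. So the replacement keeps the trace on the plane and does not increase the energy. We may thus assume $u\ge1-\delta_0$ on $\Omega^b$.

Let $1-\delta$ be the mean of $u(b,\cdot)$. If $\delta=0$, then (6.2) suffices. Otherwise let $\phi_*(x_1)$ be the translate of $\phi$ with $\phi_*(b)=1-\delta$, and put $w=u-\phi_*$. Then $w(b,\cdot)$ has mean zero, and $|\phi_*'|+|\phi_*''|\le C\delta$ for $x_1\le b$.

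On $[1-\delta_0,1]$ we have $(p^2/2)''=\lambda_1^2+O(\delta_0)$ and $P''=-\lambda_1+O(\delta_0)$. Also $(pp')(\phi_*)=\phi_*''$. Taylor's formula, (6.2) and one integration by parts give

$$E(u)\ge\sigma-\int_K\phi_*'^2+B(\phi_*'w)+\frac12\Big[\int_{\Omega^b}\big(|\nabla w|^2+(\lambda_1^2-C\delta_0)w^2\big)-(\lambda_1+C\delta_0)\int_{\mathbb T}w(b,\cdot)^2\Big].$$

Let $k_1^2$ be the first positive eigenvalue of $-\Delta$ on $\mathbb T$, and put $\mu=(\lambda_1^2+k_1^2)^{1/2}$. Fourier expansion in the free layer $(b-\ell_0,b)\times\mathbb T$ shows that

$$\int_{\Omega^b}\big(|\nabla w|^2+\lambda_1^2w^2\big)\ge\mu\tanh(\mu\ell_0)\int_{\mathbb T}w(b,\cdot)^2 .$$

Choose $\ell_0$ so that $\mu\tanh(\mu\ell_0)\ge(1+\kappa)\lambda_1$, and then choose $\delta_0$ small. The bracket is then bounded below by a positive multiple of $\|w\|_{H^1(\Omega^b)}^2$. By Lemma 4.1,

$$E(u)\ge\sigma-C\delta^2r-C\delta\sqrt r\,\|w\|_{H^1}+\kappa\|w\|_{H^1}^2\ge\sigma-C\delta^2r .$$

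Jensen's inequality gives (6.1). ∎

### 6.2 The energy well

Extend $h$ by $x_1$ outside $S$. Put $u_s=\phi(h-s)$ and $e(s)=\sigma-E(u_s)$. Then

$$e(s)=\int_{-1}^{M+1}\phi'(t-s)^2\,dt-\frac12\int_S\phi'(h-s)^2\big(|\nabla h|^2+1\big).$$

Integration in $s$ gives the exact formula

$$\int_{\mathbb R}e(s)\,ds=\sigma L-\frac\sigma2\big(L-r+L-|K|\big)=\frac\sigma2\,(r+|K|). \tag{6.3}$$

Lemma 6.1 with $b=M+\ell_0$ shows that $e(s)\le Cre^{-\kappa(s-M)}$ for $s\ge M+C$. That lemma involves only $p$ and not $c$. We may therefore also apply it after the changes $x_1\mapsto M-x_1$, $u\mapsto1-u$ and $p\mapsto p(1-\cdot)$. This gives $e(s)\le Cre^{\kappa s}$ for $s\le-C$.

Comparing these bounds with (6.3), we find $s\in[-C,M+C]$ such that

$$E(u_s)\le\sigma-\frac{r}{C_1L}. \tag{6.4}$$

### 6.3 Proof of Theorem 1(ii)

Let $u$ solve (1.1) with initial datum $u_s$. Define

$$m(u)=\int_{x_1<0}(P(u)-\sigma)+\int_{\Omega\cap\{x_1>0\}}P(u),\qquad m_+(u)=\int_{x_1>M+\ell_0}P(u).$$

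By (2.2), equation (1.1) is the $L^2$ gradient flow of $E-c\,m$, so this quantity is nonincreasing in time. Initially $m(u_s)\ge-C$ and $m_+(u_s)\le C$.

Suppose that propagation occurs. By (F2) and Fatou's lemma, $m_+(u(t))\to\infty$. Let $X=C_2L$, with $C_2$ large to be fixed, and let $t_1$ be a time at which $m_+(u(t_1))=X$. Then $m(u(t_1))\le CL+X$.

Assume $c<\rho/(CL)=r/(CL^2)$, with $C$ large in terms of $C_1$ and $C_2$. Then (6.4) gives

$$E(u(t_1))<\sigma-\frac r{2C_1L}. \tag{6.5}$$

For $b>M+\ell_0$, put $q(b)=\int_{\mathbb T}p(u(t_1,b,y))^2dy$. By (6.5), $\int q\,db\le2\sigma$.

Parabolic estimates bound $\nabla u$ in $\{x_1\ge M+2\}$, uniformly in $t\ge0$ and in $K$. Hence there is $q_0>0$ such that, if $q(b)\le q_0$, then on the whole plane $x_1=b$ either $u\le\delta_0$ or $u\ge1-\delta_0$. In the first case $\int_{\mathbb T}P(u)\le Cq(b)$.

Let $\mathcal G$ be the set of $b>M+\ell_0$ for which $u(t_1,b,\cdot)\ge1-\delta_0$. Splitting the integral that defines $m_+$ gives

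$$X\le C\int q\,db+\sigma\,|\{q>q_0\}|+\sigma|\mathcal G|\le C+\sigma|\mathcal G| .$$

For large $C_2$, there is therefore $b\in\mathcal G$ with $q(b)\le C/X$. Lemma 6.1 now gives $E(u(t_1))\ge\sigma-Cr/(C_2L)$. This contradicts (6.5) once $C_2$ is large enough. ∎

## 7. Thin walls and the cascade

In this section $f$ is fixed, and constants may depend on it.

### 7.1 From approximate barriers to blocking

**Lemma 7.1.** *Let $K_j$ be periodic walls. Let $V_j\in H^1_{loc}(\overline{\Omega_j})$ satisfy $\inf V_j>0$ and $V_j\le1$. Assume that $V_j=1$ for very negative $x_1$, and that $V_j$ is a constant less than $1$ for large $x_1$.*

*Suppose that the following hold as $j\to\infty$, uniformly over $w\in H^1(\Omega_j)$ with bounded support in $x_1$ and $0\le w\le1-V_j$.*

*(a) For a fixed $\eta>0$,*

$$\int\big(\nabla V_j\cdot\nabla w-f(V_j)w\big)\ge\eta\int w-o(1)\,(1+\|w\|_{H^1}).$$

*(b) For every $\mu>0$ there is $C_\mu$ such that $\|w\|_2^2\le\mu\|\nabla w\|_2^2+C_\mu\|w\|_1^2+o(1)$.*

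*Then $K_j$ blocks for all large $j$.*

*Proof.* Extend $f$ by $0$ on $[1,\infty)$, let $L_f$ be its Lipschitz constant, and put

$$\mathcal I(w)=\int\Big(\nabla V_j\cdot\nabla w+\tfrac12|\nabla w|^2-F(V_j+w)+F(V_j)\Big).$$

Let $w$ be as in the statement, with $\|w\|_2\le\eta_1$ for a constant $\eta_1\le1$ to be chosen. By (a),

$$\mathcal I(w)\ge\eta\|w\|_1+\tfrac14\|\nabla w\|_2^2-L_f\eta_1^2-o(1). \tag{7.1}$$

If $\|w\|_2=\eta_1$, then (b) gives $2L_f\eta_1^2\le\frac14\|\nabla w\|_2^2+C'\|w\|_1^2+o(1)$. Fix $\eta_1$ with $L_f\eta_1^2<\eta^2/C'$. Treating separately the cases $\|w\|_1\le\eta/C'$ and $\|w\|_1>\eta/C'$, we get $\mathcal I(w)>0$ whenever $\|w\|_2=\eta_1$ and $j$ is large.

For such $j$, minimize $\mathcal I$ among $w\ge0$ supported in $|x_1|\le n$ with $\|w\|_2\le\eta_1$. By truncation, there is a minimizer with $w_n\le1-V_j$. Since $\mathcal I(w_n)\le0$, we have $\|w_n\|_2<\eta_1$. Upward variations then show that $V_j+w_n$ is a weak stationary supersolution in $|x_1|<n$.

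By (7.1), $w_n$ is bounded in $H^1$. Letting $n\to\infty$ along a subsequence, we obtain a supersolution $W=V_j+w$ on $\Omega_j$ with $w\in L^2$.

The function $W$ has a positive infimum and equals $1$ far to the left. So $\bar u\le W$ for very negative times, and hence for all times. Thus $\bar v\le W$, which rules out propagation. ∎

Condition (b) holds in the following situation. For every small diameter, $\Omega_j$ is, up to a set of measure $o(1)$, a disjoint union of convex boxes of at most that diameter, whose normalized measures are bounded below independently of $j$. One simply adds the Poincaré inequalities on the boxes.

We shall use one profile in both applications. For $\eta>0$ and $a\in(0,1]$, solve $\Psi''+f(\Psi)=-\eta$ with initial value $1$ and slope $0$, until $\Psi$ reaches $a$. Extend it by $1$ to the left, and translate it so that it reaches $a$ at $0$. We obtain a $C^1$ function $\Psi_a$ on $(-\infty,0]$ with

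$$\Psi_a(0)=a,\qquad-\Psi_a'(0)=m_\eta(a):=\sqrt{2(F(1)-F(a))+2\eta(1-a)} .$$

### 7.2 Proof of Theorem 2

It suffices to consider sequences of walls with $\varepsilon_j,M_j\to0$. Put $d_j=\sqrt{\varepsilon_j}$, $R_j=R_{d_j}(K_j)$ and $I_j=\Omega_j\cap\{-d_j<x_1<M_j+d_j\}$. Let $g_j$ be the minimizer in (2.1).

We have $0\le g_j\le1$ and $d_j/\varepsilon_j=\varepsilon_j^{-1/2}$. Fourier expansion in the two free layers therefore gives

$$\partial_1g_j=1/R_j+o(1)\quad\text{uniformly on both faces of }I_j. \tag{7.2}$$

*Blocking requires $R\ge R^*$.* Suppose that every $K_j$ blocks and that $R_j\to R<\infty$. Along a subsequence, the limit profiles converge on each side of $x_1=0$ to solutions $v_\pm(x_1)$ of $v''+f(v)=0$. By (F1) and (F2), $v_-(-\infty)=1$ and $v_+(+\infty)=0$. The averages in $y$ have bounded second derivatives, so their values and slopes converge up to the faces.

Integrating the equation over $I_j$ gives $v_-'(0)=v_+'(0)=:-m$. Green's formula with $g_j$, together with (7.2), gives

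$$a^+-a^-=Rm,\qquad\text{where }a^+=v_-(0),\quad a^-=v_+(0).$$

The first integrals of the ordinary differential equation yield

$$m^2/2=F(1)-F(a^+)=-F(a^-).$$

The function $v_-$ is nonincreasing, so $m\ge0$. Since $F(1)\neq0$, we have $a^+\ne a^-$, and hence $m>0$ and $a^+>a^-$. The triple is admissible in (2.3), so $R\ge R^*$.

*If $R_j\ge R^*+\gamma$, blocking occurs.* Let $(a^-,a_*^+,m_*)$ attain the minimum in (2.3). Choose $a'\in(a^+_*,1)$ with $a'<a^-+(R^*+\gamma)m_*$. Since $F$ increases on $[\alpha,1]$, we can choose $m<m_*$ close to $m_*$ and $\eta>0$ small so that

$$a'\le a^-+(R^*+\gamma)m,\qquad m_\eta(a')\le m .$$

Let $\Phi$ solve $\Phi''+f(\Phi)=-\eta$ with $\Phi(0)=a^-$ and $\Phi'(0)=-m$. Since $m^2/2+F(a^-)<0$, for small $\eta$ the derivative $\Phi'$ first vanishes at a level in $(0,\alpha)$ where $f<-\eta$. From that point on we extend $\Phi$ by a constant.

Put $a_j^+=\min\{1,a^-+R_jm\}$ and $m_j=(a_j^+-a^-)/R_j$. Then

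$$m_\eta(a_j^+)\le m_j\le m. \tag{7.3}$$

Indeed, either $a_j^+=1$ and $m_\eta(a^+_j)=0$, or $m_j=m$ and $a_j^+\ge a'$. Define

$$V_j=\begin{cases}\Psi_{a_j^+}(x_1+d_j)&\text{to the left of }I_j,\\ a_j^+-(a_j^+-a^-)\,g_j&\text{in }I_j,\\ \Phi(x_1-M_j-d_j)&\text{to the right of }I_j.\end{cases}$$

We integrate by parts in each region. Outside $I_j$ we have $-V_j''-f(V_j)\ge\eta$ wherever $V_j<1$. In $I_j$ the function $V_j$ is harmonic with zero flux on the wall, and $|I_j|=o(1)$. By (7.2) and (7.3), the terms on the two faces are nonnegative up to $o(1)$.

Thus (a) holds. Condition (b) holds with boxes outside $I_j$. Lemma 7.1 completes the proof. ∎

### 7.3 Proof of Theorem 4

The upper bound was proved in Proposition 5.1, and $\rho$ is at most the opacity. It remains to construct the walls.

The wall consists of parallel blades of increasing length placed around a small plug. The plug shelters a narrow region in which $u$ stays small. This region stops the front in the adjacent channel and then merges with that channel. The enlarged region stops the front in the next channel, and so on.

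**The wall.** We take $N=2$. The general case follows by taking a product with $\mathbb R^{N-2}$.

Fix $\beta\in(0,\beta_-)$. Choose $a\in(0,\alpha)$, $\eta>0$ and $q$ such that, with $m=m_\eta(a)$,

$$\beta m<q<-f(a)-\eta .$$

For small $\tau>0$, the parabola $a-\frac q2t(\tau-t)$ is positive on $[0,\tau]$ and satisfies $b''+f(b)\le-\eta$ there. Fix such a $\tau$. Choose $t_0\ge2$ so that $\Psi_a=1$ on $(-\infty,2-t_0]$. For a fixed integer $n\ge1$, put

$$t_k=t_0+k\tau,\qquad A_k=e^{\beta\tau(k-n)}.$$

Let $\varepsilon=1/(2j)$. In the period $|y|\le\varepsilon$, let $K^0$ consist of the plug and the blades

$$[1,t_0]\times\{|y|\le\varepsilon A_0\},\qquad[1,t_{k+1}]\times\{|y|=\varepsilon A_k\}\quad(0\le k<n).$$

Extend it with period $2\varepsilon$. Let $K_j$ be a smooth periodic closed neighborhood of $K^0$, with connected complement, lying within distance $\varepsilon^2$ of $K^0$. This is a wall of thickness $t_n+1$, and its opacity is at most $A_0+O(\varepsilon)$.

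**The barrier.** Let $b(x_1)$ be the translate of the parabola on each interval $[t_k,t_{k+1}]$, $0\le k\le n$, and let $b=a$ for $x_1\ge t_{n+1}$. Define

$$V_j=\begin{cases}\Psi_a(x_1-t_{k+1})&\text{if }\varepsilon A_k<|y|\le\varepsilon A_{k+1},\ x_1\le t_{k+1}\quad(0\le k<n),\\ 1&\text{if }|y|\le\varepsilon A_0,\ x_1<1,\\ b(x_1)&\text{elsewhere.}\end{cases}$$

This function is continuous off $K^0$ and has bounded gradient.

Let $w$ be as in Lemma 7.1. In the region $0\le x_1\le t_{n+1}+1$, discard the points within $\varepsilon^2$ of the lines $|y|=\varepsilon A_k$, $k<n$, or of the plug. They form a set of normalized measure $O(\varepsilon)$ in $\Omega_j$, which contributes $o(1)(1+\|w\|_{H^1})$ to (a). What remains is a union of horizontal strips whose normalized widths are bounded below. Hence (b) holds.

To verify (a), we integrate by parts along horizontal lines. On each smooth piece where $V_j<1$, we have $-V_j''-f(V_j)\ge\eta$. The boundary terms behind the plug and at $x_1=t_{n+1}$ are nonnegative.

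The other terms lie on the sections $x_1=t_{k+1}$, $0\le k<n$. There the jump $\partial_1V_j(t_{k+1}^-)-\partial_1V_j(t_{k+1}^+)$ equals

$$q\tau\ \ \text{ for }|y|<\varepsilon A_k,\qquad\frac{q\tau}2-m\ \ \text{ for }\varepsilon A_k<|y|<\varepsilon A_{k+1}.$$

Its normalized integral is

$$(A_{k+1}+A_k)\frac{q\tau}2-(A_{k+1}-A_k)\,m .$$

This is positive, because $\tanh(\beta\tau/2)\le\beta\tau/2<q\tau/(2m)$.

On this section we replace $w$ by its mean over the free box

$$(t_{k+1}+\varepsilon,\ t_{k+1}+2\varepsilon)\times\{|y|<\varepsilon A_{k+1}-\varepsilon^2\}.$$

Integration along the free horizontal lines and Poincaré's inequality in the box bound the resulting error by $C\sqrt\varepsilon\,\|\nabla w\|_2$, in normalized measure. The mean is nonnegative, so (a) follows.

By Lemma 7.1, $K_j$ blocks for large $j$, and its opacity is then at most $2e^{-\beta\tau n}$. Given a large $M$, take the largest $n$ with $t_n+1\le M$. The opacity is then at most $Ce^{-\beta M}$, with $C$ independent of $M$. Since $\beta<\beta_-$ is arbitrary, Theorem 4 follows. ∎
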